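# A short proof of the fixed-forest theorem for the random minimum spanning tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makowiec proved that the rescaled probability that a fixed forest lies in the minimum spanning tree of $K_n$ converges to a product over its components, and that subtree counts satisfy a law of large numbers in every $L^p$. We give a short proof of both statements. It rests on an exact identity: for every $n$, the inclusion probability of a forest is the expectation of a product of connection times, one for each edge. The only result about random graphs that we use is the Erdős–Rényi giant component theorem. The identity also lowers the constant in Gupta's correlation inequality for minimum spanning trees from $8$ to $2$.

## 1. Introduction

### The theorem

Let $M_n$ be the minimum spanning tree of the complete graph on $[n]$ with i.i.d. continuous edge weights. Its law does not depend on the weight distribution. For a finite simple graph $H$, let $N_n(H)$ be the number of *embeddings* of $H$, that is, injections $V(H)\to[n]$ that send edges of $H$ to edges of $M_n$. We write $e\in H$ when $e$ is an edge of $H$.

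Let $\theta(t)=0$ for $t\le1$. For $t>1$, let $\theta(t)$ be the positive solution of $1-\theta=e^{-t\theta}$. Then $\theta$ is a continuous distribution function.

Let $e$ be an edge of a finite forest $F$. The two *sides* of $e$ are the vertex sets $S_e,S_e'$ of the two components of $F-e$ that contain an end of $e$. For $a\in\mathbb R^{V(F)}$ put

$$\tau_e(a)=\max\Big\{\min_{v\in S_e}a_v,\ \min_{v\in S'_e}a_v\Big\}.$$

Let $A=(A_v)_{v\in V(F)}$ be i.i.d. with distribution function $\theta$, and define

$$\Psi(F)=\mathbb E\prod_{e\in F}\tau_e(A).$$

On trees this is the function $\Psi$ of [8]. Each $\tau_e(A)$ depends only on the variables in the component containing $e$. So if $F$ has components $T_1,\dots,T_d$, then $\Psi(F)=\prod_i\Psi(T_i)$.

**Theorem** (Makowiec [8, Theorem 1.1]).

**(a)** *For every fixed forest $F$ with $m$ edges and components $T_1,\dots,T_d$,*

$$\lim_{n\to\infty}n^m\,\mathbb P(F\subseteq M_n)=\prod_{i=1}^d\Psi(T_i)<\infty .$$

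**(b)** *For every fixed tree $T$ and every $0<p<\infty$, we have $N_n(T)/n\to\Psi(T)$ in $L^p$.*

### Previous work

The local weak limit of $M_n$ is known from work of Aldous and Steele [2] and Addario-Berry [1]. Local convergence alone does not give the Theorem, because subtree counts are unbounded functionals. Gupta [5] obtained the limits in (a) for forests with two edges.

To my knowledge, the only previous proof of the full Theorem is the one in [8]. It has four stages.

1. It proves joint convergence, at several times, of the partitions that the random graph process induces on a fixed set of vertices.
2. It proves (a) for a single tree. This uses an acceptance criterion with one constraint for each pair of vertices, and a tail estimate obtained from a union bound over cuts.
3. It proves (b) by the Efron–Stein inequality. This needs an analysis of edge resampling, a bound on the maximum degree of $M_n$, and a separate bound on the higher moments of $N_n(T)$.
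4. It deduces (a) for forests from (b).

### What is new

The contribution of this note is a simpler proof.

* **An exact product formula** (Lemma 1). Given the weights outside $F$, the weights on $F$ for which $F\subseteq M_n$ form a box. In [8] a box appears only for trees, and only in the limit. Having it for all forests at finite $n$ lets us examine each edge separately, at a single time. No partition process is needed, and forests cost no more than trees.
* **A tail bound without counting** (Lemma 2). The one-edge case of the formula shows that the relevant connection time has mean exactly $2$. Markov's inequality and sprinkling then give an exponential tail.
* **Part (b) follows from part (a).** Applying (a) to $k$ disjoint copies of $T$ gives the $k$-th moment of $N_n(T)$. This removes all the tools of stage 3.

I take from [8] the definition of $\Psi$ and its interpretation through the times at which vertices join the giant component. The use of vertex symmetry and dominated convergence, and the observation that overlapping copies are negligible, are also from there. The one-edge case of Lemma 1 is standard (see [7, Chapter 11]). When $F$ is a spanning tree, the equivalence in that lemma is the classical cut optimality condition. Sprinkling is classical, and Gupta [5, Section 3.1] applied it to connection times.

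### Standard facts used

For a minimum spanning tree $M$ with distinct weights we use two elementary rules.

* **Kruskal's rule.** An edge belongs to $M$ if and only if its ends are not joined by a path of lighter edges.
* **The cut rule.** An edge $e\in M$ is the lightest edge between the two components of $M-e$.

We write "whp" for "with probability tending to $1$ as $n\to\infty$".

**Giant component theorem** (Erdős and Rényi [4]; see [6, Theorem 5.4]). *Fix $t>0$ with $t\ne1$. There is a constant $C=C(t)$ with the following property. If $t<1$, then whp every component of $G(n,t/n)$ has at most $C\log n$ vertices. If $t>1$, then whp this holds for every component but the largest, and the size of the largest divided by $n$ tends to $\theta(t)$ in probability.*

## 2. Proof of (a)

The case $m=0$ is trivial, so let $m\ge1$. Assume that $n\ge3$ and $V(F)\subseteq[n]$. Take the weights $w_e$ to be uniform on $[0,n]$; they are almost surely distinct. Let $G_t$ be the graph on $[n]$ formed by the edges of weight at most $t$. For $t\le n$ it has the law of $G(n,t/n)$.

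For $e\in F$ define

$$\begin{aligned}
R_e&=\min\{t\ge0:\ \text{the ends of $e$ are connected in } G_t-e\},\\
\rho_e&=\min\{t\ge0:\ \text{the ends of $e$ are connected in } (G_t\cup F)-e\}.
\end{aligned}$$

Thus $\rho_e$ is the connection time when the other edges of $F$ may be used for free. Clearly $\rho_e\le R_e\le n$, and $\rho_e$ depends only on the weights of the edges outside $F$.

**Lemma 1 (product formula).** *Almost surely, $F\subseteq M_n$ if and only if $w_e<\rho_e$ for all $e\in F$. Consequently*

$$n^m\,\mathbb P(F\subseteq M_n)=\mathbb E\prod_{e\in F}\rho_e .$$

*Proof.* If $w_e<\rho_e$, then $w_e<R_e$, so $e\in M_n$ by Kruskal's rule.

Conversely, suppose that $F\subseteq M_n$ and let $e\in F$. Consider the cut between the two components of $M_n-e$. No edge of $F-e$ crosses it. By the cut rule, no edge of $G_{w_e}-e$ crosses it either. Hence $\rho_e>w_e$.

Now condition on the weights outside $F$. This fixes every $\rho_e$, so the events $\{w_e<\rho_e\}$, $e\in F$, become independent with probabilities $\rho_e/n$. Taking expectations gives the formula. ∎

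**Lemma 2 (tail).** *For all $e\in F$ and $t\ge0$, we have $\mathbb P(\rho_e>t)\le2^{1-t/4}$.*

*Proof.* By symmetry, $\mathbb P(e\in M_n)=(n-1)/\binom n2=2/n$. Lemma 1, applied to the forest consisting of $e$ alone, therefore gives $\mathbb ER_e=2$. By Markov's inequality, $\mathbb P(R_e>4)\le\frac12$.

The union of $k$ independent copies of $G_4$ contains each edge independently, with probability at most $\min\{1,4k/n\}$. So it can be coupled to be a subgraph of $G_{4k}$. If $G_{4k}-e$ does not connect the ends of $e$, then none of the $k$ copies of $G_4-e$ does. Hence $\mathbb P(R_e>4k)\le2^{-k}$. Take $k=\lfloor t/4\rfloor$ and use $\rho_e\le R_e$. ∎

**Lemma 3 (limit).** *For fixed positive numbers $t_e\neq1$, $e\in F$,*

$$\mathbb P(\rho_e>t_e\text{ for all }e\in F)\longrightarrow\mathbb P(\tau_e(A)>t_e\text{ for all }e\in F).$$

*Proof.* Call a component of $G_t$ *large* if it has more than $\sqrt n$ vertices, and *small* otherwise. Let $L_t$ be the set of vertices in large components. This set increases with $t$. For each fixed positive $t\ne1$, the giant component theorem shows that whp there is at most one large component, and that $|L_t|/n\to\theta(t)$ in probability.

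For $v\in[n]$ let $a_v=\min\{t:v\in L_t\}$, and write $a=(a_v)_{v\in V(F)}$.

*Step 1: for each $e\in F$ and each fixed positive $t\ne1$, whp $\rho_e\le t$ if and only if $\tau_e(a)\le t$.*

By symmetry, two given vertices lie in a common small component of $G_t$ with probability at most $\sqrt n/(n-1)$. So whp the following all hold: $e\notin G_t$, there is at most one large component, and no small component contains two vertices of $F$. Assume this. Note that $\tau_e(a)\le t$ means that both sides of $e$ meet $L_t$.

Suppose that both sides meet $L_t$. Then each end of $e$ is joined to $L_t$ within $F-e$, and $L_t$ is connected in $G_t=G_t-e$. Hence $\rho_e\le t$.

Suppose instead that a side $S$ misses $L_t$. Let $U$ be the union of the components of $G_t$ that meet $S$. These components are small, so $U\cap V(F)=S$. Thus $U$ contains exactly one end of $e$, and no edge of $G_t$ or of $F-e$ leaves $U$. Hence $\rho_e>t$.

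*Step 2: $a$ converges in distribution to $A$.*

Let $X_v$, $v\in V(F)$, be independent uniform vertices of $[n]$, independent of the weights. They are distinct whp. Conditionally on their being distinct, $(a_{X_v})_{v\in V(F)}$ has the law of $a$, by symmetry. So for fixed positive $s_v\ne1$, with $v$ ranging over $V(F)$,

$$\mathbb P(a_v\le s_v\ \forall v)=\mathbb P(X_v\in L_{s_v}\ \forall v)+o(1)=\mathbb E\prod_v\frac{|L_{s_v}|}{n}+o(1)\longrightarrow\prod_v\theta(s_v),$$

by bounded convergence. Such points $(s_v)$ are dense in the positive orthant, so Step 2 follows.

By Step 1, the left side in the lemma equals $\mathbb P(\tau_e(a)>t_e\ \forall e)+o(1)$. The boundary of the set $\{x:\tau_e(x)>t_e\ \forall e\}$ lies in the finitely many hyperplanes $\{x_v=t_e\}$. These are null for the law of $A$, since $\theta$ is continuous. The lemma now follows from Step 2. ∎

*Proof of (a).* By Lemma 1 and Tonelli's theorem,

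$$n^m\,\mathbb P(F\subseteq M_n)=\int_{(0,\infty)^m}\mathbb P(\rho_e>t_e\ \forall e\in F)\prod_{e\in F}dt_e .$$

By Lemma 2, the integrand is at most $2^{1-\max_et_e/4}$, which is integrable and does not depend on $n$. By Lemma 3 and dominated convergence, the integral tends to the finite limit

$$\int_{(0,\infty)^m}\mathbb P(\tau_e(A)>t_e\ \forall e\in F)\prod_{e\in F}dt_e=\mathbb E\prod_{e\in F}\tau_e(A)=\prod_{i=1}^d\Psi(T_i).\qquad∎$$

## 3. Proof of (b)

If a graph $H$ contains a cycle, then $N_n(H)=0$. If $H$ is a forest with $m$ edges and $c$ components, then it has $m+c$ vertices, so symmetry and (a) give

$$\mathbb EN_n(H)=n(n-1)\cdots(n-m-c+1)\,\mathbb P(H\subseteq M_n)=(\Psi(H)+o(1))\,n^c.\tag{1}$$

Fix $k\ge1$, and let $kT$ be the disjoint union of $k$ copies of $T$. A $k$-tuple of embeddings of $T$ is a map $V(kT)\to[n]$ that restricts to an embedding on each copy. Sort these maps by the partition $\pi$ of $V(kT)$ into fibres. No block of $\pi$ contains two vertices of the same copy.

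For each partition $\pi$ with this property, let $H_\pi$ be the simple graph obtained from $kT$ by merging each block into one vertex and discarding repeated edges. The maps with partition $\pi$ correspond bijectively to the embeddings of $H_\pi$. Therefore

$$N_n(T)^k=\sum_\pi N_n(H_\pi),$$

where the finite index set does not depend on $n$.

The partition into singletons gives $H_\pi=kT$, which has $k$ components and satisfies $\Psi(kT)=\Psi(T)^k$. Every other $\pi$ glues two copies together, so $H_\pi$ has fewer than $k$ components. By (1),

$$\mathbb E\big[(N_n(T)/n)^k\big]\longrightarrow\Psi(T)^k\qquad\text{for every }k\ge1.$$

Given $p$, choose an even integer $\ell\ge p$. By the binomial theorem,

$$\mathbb E\Big[\Big(\frac{N_n(T)}n-\Psi(T)\Big)^{\ell}\Big]\longrightarrow\sum_{k=0}^{\ell}\binom{\ell}{k}\Psi(T)^k\,(-\Psi(T))^{\ell-k}=0 .$$

This is convergence in $L^\ell$, and hence in $L^p$. The proof of the Theorem is complete. ∎

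## 4. A by-product for arbitrary graphs

This section is not needed for the Theorem.

Lyons asked whether $\mathbb P(e,f\in M)\le C\,\mathbb P(e\in M)\,\mathbb P(f\in M)$ holds, with a universal constant $C$, for distinct edges $e,f$ and the random minimum spanning tree $M$ of any finite connected graph. The question is recorded by Tang and Zhang [9]. Gupta [5, Theorem A] proved it with $C=8$, and obtained $2+o(1)$ when both marginals tend to zero. Combining Lemma 1 with his moment argument gives $C=2$ in all cases, and a bound for any number of edges.

**Proposition.** *Let $M$ be the minimum spanning tree of a finite connected multigraph with i.i.d. continuous edge weights. For every set $F$ of $m\ge1$ edges,*

$$\mathbb P(F\subseteq M)\le m!\prod_{e\in F}\mathbb P(e\in M).$$

*Proof.* We may assume that $F$ is a forest and that the weights are uniform on $[0,1]$. Define $\rho_e\le R_e$ as in Section 2, setting both equal to $1$ if $e$ is a bridge of the multigraph. The proof of Lemma 1 did not use completeness of the graph, so it gives

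$$\mathbb P(F\subseteq M)=\mathbb E\prod_{e\in F}\rho_e,\qquad \mathbb P(e\in M)=\mathbb ER_e .\tag{2}$$

Fix $e$ and put $q(t)=\mathbb P(R_e>t)$. Then $q(s+t)\le q(s)q(t)$. Indeed, the left side vanishes if $s+t\ge1$. Otherwise $G_{s+t}$ can be coupled to contain independent copies of $G_s$ and $G_t$, as in Lemma 2.

The simplex $\{t\in(0,\infty)^m:\sum_it_i<r\}$ has volume $r^m/m!$. Hence

$$\frac{\mathbb E[R_e^m]}{m!}=\int_{(0,\infty)^m}q(t_1+\dots+t_m)\,dt\le\Big(\int_0^\infty q(s)\,ds\Big)^m=\mathbb P(e\in M)^m .$$

By (2) and Hölder's inequality,

$$\mathbb P(F\subseteq M)\le\mathbb E\prod_{e\in F}R_e\le\prod_{e\in F}\mathbb E[R_e^m]^{1/m}\le m!\prod_{e\in F}\mathbb P(e\in M).\qquad∎$$

When $F$ is a spanning tree, other exact formulas for the probability in (2) are known, as sums over orderings of edges; see [7, Proposition 11.2] and [3].
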